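\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\define}[1]{{\bf \boldmath{#1}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\begin{document}

\title{The Optimal Second Law for Open Markov Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pollard showed that the relative entropy of an open Markov process grows by no more than what flows in through its boundary. We subtract from this bound a non-negative correction, obtained by repeatedly taking convex hulls. It depends only on the initial state and on the history of the boundary populations and flows, and requires no knowledge of the transition rates. We then prove that the corrected law is optimal, by constructing processes with time-dependent rates that reproduce a given boundary history and come arbitrarily close to equality, at all times and for all convex entropies at once. The construction also decides which boundary histories can occur. Under detailed balance, the correction is the least entropy production compatible with the measured chemical potentials and currents.
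\end{abstract}

\maketitle

\section{Introduction}

Many systems modeled by Markov processes can be watched only where they meet their surroundings. One measures the concentrations on the two sides of a membrane and the currents entering it, while the states inside and the rates between them stay hidden. A Second Law for such a system turns these measurements into a limit on what can be stored inside. In this paper we find the exact limit.

Following Pollard \cite{P1}, an \define{open Markov process} $(V,H,B)$ consists of a finite set $V$ of states, a set $B\subseteq V$ of \define{boundary states}, and a \define{Hamiltonian} $H$, which is a matrix with $H_{ij}\ge0$ for $i\ne j$ and $\sum_iH_{ij}=0$. At the \define{internal states} a population distribution $p(t)$ obeys the \define{master equation}
\[ \frac{dp_i}{dt}=(Hp)_i,\qquad i\in V-B. \]
We work on a time interval $[0,\tau]$ and allow $H$ to be a bounded measurable function of time. Populations are measurable and lie between positive constants. At internal states they are Lipschitz, and equations involving rates are understood to hold for almost every $t$.

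Let $p$ and $q$ be two such distributions for the same process, and call $r_i=p_i/q_i$ the \define{ratio} at $i$. The \define{currents} sent into the network by $b\in B$, and the \define{excess current}, are
\[ J_b=-(Hp)_b,\qquad K_b=-(Hq)_b,\qquad g_b=J_b-r_bK_b. \]
The functions $(p_b,q_b,J_b,K_b)_{b\in B}$ on $[0,\tau]$ make up the \define{boundary record}.

\subsection{Relative Entropy in Open Markov Processes}

The \define{relative entropy} is $I(t)=\sum_{i\in V}p_i\ln(p_i/q_i)$. When the boundary populations are Lipschitz, the \define{inflows} are $\frac{Dp_b}{Dt}=\frac{dp_b}{dt}+J_b$ and $\frac{Dq_b}{Dt}=\frac{dq_b}{dt}+K_b$. Pollard's Second Law \cite{P1,P2,P3} states that
\begin{equation}\label{pollard}
\frac{dI}{dt}\le\Phi(t):=\sum_{b\in B}\left(\frac{Dp_b}{Dt}\frac{\partial I}{\partial p_b}+\frac{Dq_b}{Dt}\frac{\partial I}{\partial q_b}\right).
\end{equation}
The right side is determined by the boundary record.

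Several refinements are available. The term dropped in \eqref{pollard} appears in exact entropy balances \cite{RE}, and it can be estimated by speed limits \cite{SFS} or by logarithmic Sobolev inequalities \cite{HMS}. All of these need information about $H$. Ehrich \cite{E} and Skinner and Dunkel \cite{SD} minimize entropy production over hidden networks, but they start from the statistics of stationary trajectories, which a boundary record does not contain.

Without knowing $H$, one may still replace $r\ln r$ by any convex function. This goes back to Csisz\'ar and Morimoto \cite{C,M}, and Bodineau, Lebowitz, Mouhot and Villani developed it for boundary-driven systems \cite{BLMV}. For closed systems the resulting inequalities are complete. This was shown for a single stochastic map by Blackwell and by Ruch, Schranner and Seligman \cite{Bl,RSS}, and for master equations with time-dependent rates and a fixed equilibrium by Lostaglio and Korzekwa \cite{LK}. The latter is the closest precedent for our work. In an open system the internal populations and even the number of internal states are unknown. They must be eliminated from the inequalities, and a converse must reproduce the currents at every boundary state throughout the time interval.

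The question of what a system can store, given its external behavior, is in the spirit of Willems' theory of dissipativity \cite{W}. The idea of answering it with convex hulls comes from martingale transport. There the shadow measure of Beiglb\"ock and Juillet \cite{BJ} has a convex hull formula \cite{BHN}, and shadows are iterated over finite sets of times \cite{BHJ}. Our derivations use no results from these papers.

\subsection{The Optimal Bound}

We describe the interior by its \define{profile}, and the boundary by its \define{flux}:
\[ E_t(\theta)=\sum_{i\in V-B}(p_i-\theta q_i)_+,\qquad
\varphi_t(\theta)=\sum_{b\in B}\one_{\{\theta<r_b\}}\,(J_b-\theta K_b). \]
Here $x_+=\max(x,0)$. If $p=q$ at the internal states, the profile is $(1-\theta)_+$ times the total internal population. Put
\[ A_t=E_0+\int_0^t\varphi_s\,ds,\qquad P_t=P_0+\int_0^t\sum_bJ_b\,ds,\qquad Q_t=Q_0+\int_0^t\sum_bK_b\,ds, \]
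where $P_0,Q_0$ are the initial internal totals of $p,q$. Then $P_t,Q_t$ are the internal totals at time $t$.

Fix an interval $R=[\alpha,\beta]\subset(0,\infty)$ and a number $d>0$ such that $[\alpha+3d,\beta-3d]$ contains the initial internal ratios and the boundary ratios at all times. For a bounded function $u$ on $R$, let $\conv u$ be its largest convex minorant. Given a partition $\pi$ with points $0=t_0<\dots<t_m=t$, set
\begin{equation}\label{hull}
u_0=E_0,\qquad u_l=\conv\left(u_{l-1}+A_{t_l}-A_{t_{l-1}}\right),\qquad U_t^\pi=u_m.
\end{equation}
The \define{envelope} and the \define{correction} are
\begin{equation}\label{env}
U_t=\inf_\pi U_t^\pi,\qquad \Delta(t)=\int_\alpha^\beta\big(A_t(\theta)-U_t(\theta)\big)\frac{d\theta}{\theta}.
\end{equation}
Both are computed from $E_0$ and the record up to time $t$. Our Second Law is
\begin{equation}\label{main}
I(t)-I(0)\le\int_0^t\Phi(s)\,ds-\Delta(t).
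\end{equation}
The correction is non-negative and non-decreasing, and it is strictly positive unless $A_s$ is convex for every $s\le t$. For every process the two sides of \eqref{main} differ by at most $P_t\ln(\beta/\alpha)$. By contrast, in a steady state with $\Phi>0$ the gap in the integrated form of \eqref{pollard} grows linearly with time.

Our main result is that \eqref{main} is optimal. We construct processes with time-dependent rates whose initial profiles tend to $E_0$ and whose profiles tend to $U_t$ at all times. Their records equal the given one, except in a degenerate case where the boundary populations are perturbed by an arbitrarily small amount. It follows that a record can occur, in this limiting sense, exactly when $U_t(\theta)\ge(P_t-\theta Q_t)_+$ for all $t$ and $\theta\in R$.

Section 2 develops the properties of the envelope, Section 3 derives \eqref{main}, and Section 4 proves optimality. Section 5 gives an example in which \eqref{main} beats, by an arbitrarily large factor, all the convex entropy inequalities between the initial and final times taken together.

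\section{The Envelope of a Boundary Record}

Definitions \eqref{hull} and \eqref{env} make sense for any initial profile and any bounded measurable record with populations bounded away from zero, whether or not a process produces it. Let $L=\sup_{[0,\tau]\times R}|\varphi|$.

The operation $\conv$ is monotone and commutes with adding constants. Since $\conv(\conv(u)+w)\le\conv(u+w)$, refining $\pi$ can only lower $U_t^\pi$. If $u$ is convex and $s\le t$, then
\[ u-L(t-s)\le\conv(u+A_t-A_s)\le u+A_t-A_s. \]
So $U_t$ is the finite limit of a decreasing net of convex functions, and is convex. Restricting to partitions that contain $s$, we obtain
\begin{equation}\label{inc}
-L(t-s)\le U_t-U_s\le A_t-A_s\le L(t-s).
\end{equation}

Now let $F_t$ be any family of convex functions on $R$ with
\begin{equation}\label{sub}
F_0\le E_0,\qquad F_t-F_s\le A_t-A_s\quad\text{for }s\le t.
\end{equation}
If $F_{t_{l-1}}\le u_{l-1}$, then $F_{t_l}$ is a convex minorant of $u_{l-1}+A_{t_l}-A_{t_{l-1}}$, so $F_{t_l}\le u_l$. By induction $F_t\le U_t$. Thus \emph{the envelope is the largest family of convex functions satisfying \eqref{sub}}.

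By \eqref{inc}, the function $A_t-U_t$ is non-negative and non-decreasing in $t$, and hence so is $\Delta(t)$. If $A_s$ is convex for all $s\le t$, maximality gives $\Delta(t)=0$. Conversely, if $\Delta(t)=0$ and $s\le t$, then $A_s=U_s$ almost everywhere on $R$. Since $A_s$ is right-continuous and is affine near $\alpha$ and $\beta$, it is then convex.

\subsection{Computing the Envelope}\label{compute}

Every partition gives an upper bound on $U_t$, and these bounds converge as the mesh tends to zero. Indeed, let $\pi_0$ have $m$ intervals and let $\pi$ have mesh $\delta$. Rounding the points of $\pi_0$ down to points of $\pi$ changes each increment in \eqref{hull} by at most $2L\delta$. Hence $U_t^\pi\le U_t^{\pi_0}+2mL\delta$.

For a piecewise constant record no limit is needed. Suppose the flux equals a fixed function $\varphi$ on $[s,t]$, and put $G_x=\conv(U_s+x\varphi)$ for $x\ge0$. Averages of convex minorants are convex minorants, so $G_x(\theta)$ is concave in $x$. Then $G_x-x\varphi$ is concave in $x$ and largest at $x=0$, so it is non-increasing. Continuing $U$ beyond time $s$ by $G$ therefore gives a family satisfying \eqref{sub}, and $G_{t-s}\le U_t$. The opposite inequality follows from \eqref{inc}. We conclude that
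\begin{equation}\label{step}
U_t=\conv\big(U_s+(t-s)\varphi\big).
\end{equation}

\subsection{The Correction is Subadditive Under Composition}

Glue two open Markov processes along a set $S$ of common boundary states, adding their Hamiltonians and making $S$ internal. Distributions $p,q$ for the composite restrict to the two parts. Use one interval $R$ for all three processes, and let $E^S_t(\theta)=\sum_{b\in S}(p_b-\theta q_b)_+$. At $b\in S$ the currents into the two parts add up to $-(\dot p_b,\dot q_b)$, so $A=A^{(1)}+A^{(2)}+E^S$. The convex family $U^{(1)}+U^{(2)}+E^S$ then satisfies \eqref{sub} and lies below $U$. Therefore
\[ \Delta(t)\le\Delta^{(1)}(t)+\Delta^{(2)}(t). \]
Cutting a process open and observing the cut can only sharpen the law.

\section{The Corrected Second Law}

We first bound the profile, and then recover every convex entropy from it.

\subsection{Change of the Profile}

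We begin with the calculation of Csisz\'ar and Morimoto, keeping the boundary terms. Fix $\theta\in\R$, and write $x_i=p_i-\theta q_i$ and $\sigma_i=\one_{\{x_i>0\}}$. For almost every $t$,
\begin{align*}
\frac{d}{dt}E_t(\theta)&=\sum_{i\in V-B}\sigma_i(Hx)_i
=\varphi_t(\theta)+\sum_{i,j\in V}\sigma_iH_{ij}x_j\\
&=\varphi_t(\theta)+\sum_{i\ne j}H_{ij}\,x_j(\sigma_i-\sigma_j)\le\varphi_t(\theta).
\end{align*}
The last equality uses $\sum_iH_{ij}=0$, and the inequality uses $x_j(\sigma_i-\sigma_j)\le0$. Each $E_t$ is convex, so the maximality of the envelope gives the upper bound in
\begin{equation}\label{profile}
(P_t-\theta Q_t)_+\le E_t(\theta)\le U_t(\theta),\qquad\theta\in R.
\end{equation}
The lower bound is the subadditivity of $x\mapsto x_+$. In particular $E_t(\beta)\le A_t(\beta)=0$ and $E_t(\alpha)\le A_t(\alpha)=P_t-\alpha Q_t$, so the internal ratios never leave $R$.

\subsection{Change of Relative Entropy}

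For a convex function $f\in C^2(0,\infty)$, define the \define{internal $f$-entropy} $I_f(t)=\sum_{i\in V-B}q_if(r_i)$. For $r\in R$ we have
\begin{align*}
f(r)&=f(\alpha)+f'(\alpha)(r-\alpha)+\int_R(r-\theta)_+f''(\theta)\,d\theta,\\
f'(r)&=f'(\alpha)+\int_R\one_{\{\theta<r\}}f''(\theta)\,d\theta.
\end{align*}
The flux can be written as
\begin{equation}\label{flux}
\varphi_t(\theta)=\sum_b\left[K_b(r_b-\theta)_++g_b\one_{\{\theta<r_b\}}\right].
\end{equation}
It follows that
\begin{align*}
I_f(t)&=f(\alpha)Q_t+f'(\alpha)(P_t-\alpha Q_t)+\int_RE_tf''\,d\theta,\\
\Phi_f(t):=\sum_b\left[K_bf(r_b)+g_bf'(r_b)\right]&=f(\alpha)\dot Q_t+f'(\alpha)(\dot P_t-\alpha\dot Q_t)+\int_R\varphi_tf''\,d\theta.
\end{align*}
Integrating the second line in time and comparing with the first gives
\begin{equation}\label{identity}
I_f(t)-I_f(0)=\int_0^t\Phi_f\,ds-\int_R(A_t-E_t)f''\,d\theta.
\end{equation}
By \eqref{profile} we conclude that, for every open Markov process,
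\begin{equation}\label{flaw}
I_f(t)-I_f(0)\le\int_0^t\Phi_f\,ds-\int_R(A_t-U_t)f''\,d\theta.
\end{equation}

For $f(r)=r\ln r$ we have $f''(\theta)=1/\theta$ and $\Phi_f=\sum_b[J_b(\ln r_b+1)-K_br_b]$. If the boundary populations are Lipschitz, then $\Phi=\Phi_f+\frac{d}{dt}\sum_bp_b\ln r_b$, and \eqref{flaw} becomes \eqref{main}.

By \eqref{identity}, the two sides of \eqref{main} differ by $\int_R(U_t-E_t)\,d\theta/\theta$. The convex function $U_t$ is at most $P_t$ at both ends of $R$, and $E_t\ge0$. So the difference is at most $P_t\ln(\beta/\alpha)$.

\section{Optimality of the Corrected Second Law}

Take any record and any initial profile $E_0$. An \define{admissible history} is a family of convex functions $F_t$ on $R$, Lipschitz in $t$ uniformly in $\theta$, such that
\begin{equation}\label{adm}
F_0=E_0,\qquad F_t-F_s\le A_t-A_s\ \text{ for } s\le t,\qquad F_t(\theta)\ge(P_t-\theta Q_t)_+.
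\end{equation}
If the data come from a process, both $E$ and $U$ are admissible. Conditions \eqref{adm} force $F_t=A_t=P_t-\theta Q_t$ for $\theta<\alpha+3d$, and $F_t=A_t=0$ for $\theta\ge\beta-3d$. We extend $F_t$ to $\R$ by these formulas. It remains convex, its slopes lie in $[-Q_t,0]$, and the inequality for increments holds on all of $\R$.

Call a record \define{nondegenerate} if, for almost every $t$, there are no $b,b'\in B$ with $r_b=r_{b'}$ and $g_bg_{b'}<0$. This holds whenever there is one boundary state, or the boundary ratios are distinct at almost all times. In this section we prove the following.

\medskip
\noindent\textbf{Converse to the Second Law.}
\emph{Let $F$ be an admissible history for a nondegenerate record. There is a sequence of open Markov processes with time-dependent rates, each having exactly this record, whose internal ratios lie in $[\alpha/4,2\beta]$ and whose profiles converge to $F_t(\theta)$, uniformly for $t\in[0,\tau]$ and $\theta$ in bounded sets.}

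\emph{For a degenerate record the same holds with $q_b,J_b,K_b$ reproduced exactly and $p_b$ reproduced in the uniform limit. In both cases, if every $q_b$ is constant and every $K_b$ vanishes, then $q$ can be taken constant and in detailed balance for $H(t)$.}
\medskip

The process will be a chain of states with increasing ratios, in which each boundary state exchanges population only with states of nearly its own ratio. We take the record to be nondegenerate until Section \ref{conseq}. We choose, in this order, small numbers $1>\varepsilon\ge\eta\ge h$ with $h<d/2$, and a large integer $n$. The letter $C$ denotes constants independent of all four.

\subsection{Currents Along an Edge}

Let $i,j$ be states with $r_i\ne r_j$. To send net currents
\[ J=H_{ij}p_j-H_{ji}p_i,\qquad K=H_{ij}q_j-H_{ji}q_i \]
from $j$ to $i$, we must take
\begin{equation}\label{edge}
H_{ij}=\frac{J-r_iK}{q_j(r_j-r_i)},\qquad H_{ji}=\frac{J-r_jK}{q_i(r_j-r_i)}.
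\end{equation}
These rates are non-negative when $J-r_iK$ and $J-r_jK$ each vanish or have the sign of $r_j-r_i$.

We split the currents of each boundary state into two parts with sum $(J_b,K_b)$:
\[ (J_b^-,K_b^-)=\big(r_bK_b+(g_b)_++\eta,\ K_b\big),\qquad
(J_b^+,K_b^+)=\big(-(-g_b)_+-\eta,\ 0\big). \]
The part $(J_b^\pm,K_b^\pm)$ will be sent to a state of ratio close to $r_b\pm h$. The flux received by the interior is then described by
\[ \psi_t(\theta)=\sum_{b,\pm}\one_{\{\theta<r_b\pm h\}}\,(J_b^\pm-\theta K_b^\pm). \]
Near $\theta=r_b$ this can fall short of $\varphi_t$ by about $|g_b|$, however small $h$ is. We make up for this by displacing $F$ slightly.

\subsection{Smoothing the History}

By Lusin's theorem there is a compact set $G\subseteq[0,\tau]$, with complement of measure less than $\eta$, on which the record is continuous and the nondegeneracy condition holds. The sets
\[ \Gamma^\pm=\{(t,r_b(t)):\ t\in G,\ b\in B,\ \pm g_b(t)\ge\eta\} \]
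are compact and disjoint. Choose a smooth function $v\colon[0,\tau]\times\R\to[-1,1]$ that equals $\pm1$ near $\Gamma^\pm$ and vanishes for $\theta\notin[\alpha+2d,\beta-2d]$. Take $h$ so small that $v(t,\theta)=\pm1$ whenever $(t,x)\in\Gamma^\pm$ and $|\theta-x|\le4h$. Let $\omega$ be a smooth even probability density supported in $[-1,1]$, and define
\[ \bar F_t(\theta)=\int F_t(\theta+hz)\,\omega(z)\,dz,\qquad
W_t(\theta)=\bar F_t\big(\theta+3hv(t,\theta)\big). \]
Then $|W_t-F_t|\le4hQ_t$, and $W_t=F_t$ outside $[\alpha+2d,\beta-2d]$. Both $\bar F$ and $W$, along with each of their $\theta$-derivatives, are Lipschitz in $(t,\theta)$ on bounded sets. Since $\bar F''_t\ge0$ and $|\bar F'_t|\le Q_t$, for small $h$ we have
\begin{equation}\label{convex}
W_t''=(1+3h\,\partial_\theta v)^2\bar F_t''+3h\,(\partial_\theta^2v)\,\bar F_t'\ge-\varepsilon/2.
\end{equation}

For almost every $t$, \eqref{adm} gives
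\begin{equation}\label{moll}
\partial_t\bar F_t(\theta)\le\int\varphi_t(\theta+hz)\,\omega(z)\,dz
\end{equation}
at all rational $\theta$. The difference quotients of $\bar F$ in time are equi-Lipschitz in $\theta$. So at these times the derivative exists, and \eqref{moll} holds, for every $\theta$.

Fix $t\in G$, $\theta\in R$ and $|z|\le1$, and put $\theta'=\theta+3hv(t,\theta)+hz$, so that $|\theta'-\theta|\le4h$. We claim that for each $b$,
\begin{equation}\label{jump}
g_b\one_{\{\theta'<r_b\}}\le(g_b)_+\one_{\{\theta<r_b-h\}}-(-g_b)_+\one_{\{\theta<r_b+h\}}+\eta.
\end{equation}
This is clear if $|g_b|<\eta$. If $g_b\ge\eta$, it could fail only when $\theta'<r_b$ and $\theta\ge r_b-h$. But then $|\theta-r_b|\le4h$, so $v=1$ and $\theta'\ge\theta+2h>r_b$, a contradiction. If $g_b\le-\eta$, it could fail only when $\theta'\ge r_b$ and $\theta<r_b+h$. Then likewise $v=-1$ and $\theta'\le\theta-2h<r_b$, again a contradiction.

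We also have $|(r_b-\theta')_+-(r_b-\theta)\one_{\{\theta<r_b-h\}}|\le5h$. Together with \eqref{flux} and \eqref{jump}, this gives $\varphi_t(\theta')\le\psi_t(\theta)+C\eta$. For $t\notin G$ we simply use $\varphi_t(\theta')\le\psi_t(\theta)+C$. In the time derivative of $W$, the extra term $3h(\partial_tv)\bar F'_t$ is at most $\eta$ for small $h$. Hence \eqref{moll} yields, for almost every $t$ and all $\theta\in R$,
\begin{equation}\label{key}
\partial_tW_t(\theta)\le\psi_t(\theta)+C\big(\eta+\one_{\{t\notin G\}}\big).
\end{equation}

\subsection{The Internal States}

By \eqref{convex}, the density $\rho_t=W_t''+\varepsilon$ is at least $\varepsilon/2$ on $R$. Integrating by parts, we get
\begin{equation}\label{rho}
\int_R(x-\theta)_+\rho_t(x)\,dx=W_t(\theta)+\varepsilon\int_R(x-\theta)_+\,dx,\qquad\theta\in\R.
\end{equation}
Taking $\theta\le\alpha$ shows that the mass and first moment of $\rho_t$ differ from $Q_t$ and $P_t$ by constants.

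Cut $R$ into $n$ cells of equal $\rho_t$-mass at points $\alpha=\theta_0<\theta_1(t)<\dots<\theta_n=\beta$. By the lower bound on $\rho_t$, these points are Lipschitz in $t$, and for large $n$ every cell has length at most $h/2$. Introduce internal states $1,\dots,n$ with
\[ q_l(t)=\int_{\theta_{l-1}}^{\theta_l}\rho_t(x)\,dx,\qquad
p_l(t)=\int_{\theta_{l-1}}^{\theta_l}x\rho_t(x)\,dx. \]
Their ratios satisfy $\theta_{l-1}<r_l<\theta_l$. Let $P^l=\sum_{i=l+1}^np_i$ and $Q^l=\sum_{i=l+1}^nq_i$. At $\theta=\theta_l$ the function in \eqref{rho} has value $P^l-\theta_lQ^l$ and slope $-Q^l$. When we differentiate this value in time, the terms containing $\dot\theta_l$ cancel, leaving
\begin{equation}\label{tail}
\dot P^l-\theta_l\dot Q^l=(\partial_tW_t)(\theta_l).
\end{equation}

Two more internal states absorb the error in \eqref{key}. Let $\lambda(t)=C_1(\eta+\one_{\{t\notin G\}})$, where $C_1$ is a constant fixed below, independently of $\varepsilon,\eta,h,n$. Set
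\[ q_0=q_{n+1}=\varepsilon,\qquad p_0(t)=\frac{\varepsilon\alpha}{4}+\int_0^t\lambda\,ds,\qquad
p_{n+1}(t)=2\varepsilon\beta-\int_0^t\lambda\,ds. \]
We choose $\eta$ so that $C_1(\tau+1)\eta\le\varepsilon\alpha/4$. Then
\[ \alpha/4\le r_0<r_1<\dots<r_{n+1}\le2\beta. \]
These ratios are continuous on $[0,\tau]$, so their gaps are bounded below.

For each $\theta$, the profile of the states $1,\dots,n$ differs from \eqref{rho} only through the cell containing $\theta$, and hence by at most $Ch$. The two end states contribute $O(\varepsilon)$. So the profile of the whole interior is $F_t(\theta)+O(\varepsilon)$, uniformly in $t$ and for $\theta$ in bounded sets.

\subsection{The Transition Rates}

At time $t$, send the currents $(J_b^\pm,K_b^\pm)$ from $b$ to the state $i$ whose cell $(\theta_{i-1},\theta_i]$ contains $r_b\pm h$. For $0\le l\le n$, send from $l$ to $l+1$ the currents
\[ (\hat J_l,\hat K_l)=\big(\dot P^l-\lambda,\ \dot Q^l\big)-\sum_{b,\pm}\one_{\{\theta_l<r_b\pm h\}}\,(J_b^\pm,K_b^\pm). \]
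For $l=0$ and $l=n$ this equals $(-\lambda,0)$, which matches the evolution of the end states. For $1\le i\le n$, subtracting the formula for $l=i$ from that for $l=i-1$ shows that the total current into $i$ is $(\dot p_i,\dot q_i)$. The total current out of $b$ is $(J_b,K_b)$.

Give the boundary states their recorded populations. Define $H$ by \eqref{edge} on these edges, set the other off-diagonal entries to zero, and let the column sums determine the diagonal. Then the master equation holds at the internal states and the record is reproduced exactly. It remains to check that the rates are non-negative.

On the edge carrying $(J_b^-,K_b^-)$ we have $h/2\le r_b-r_i\le3h/2$, and for small $h$,
\[ J_b^--r_bK_b^-\ge\eta,\qquad J_b^--r_iK_b^-\ge\eta-\tfrac32h|K_b|\ge0. \]
On the edge carrying $(J_b^+,K_b^+)$ we have $r_b-r_i\le-h/2$, $K_b^+=0$ and $J_b^+<0$. Both have the signs required in \eqref{edge}.

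Along the chain we need $\hat J_l-r\hat K_l\le0$ for $r=r_l$ and $r=r_{l+1}$. This is clear for $l=0$ and $l=n$. For the other links, \eqref{tail} gives
\[ \hat J_l-r\hat K_l=(\partial_tW_t)(\theta_l)-\psi_t(\theta_l)-\lambda+(\theta_l-r)\hat K_l. \]
Here $|\theta_l-r|\le\eta$, and $|\hat K_l|\le2\sum_b|K_b|$ because $\dot Q^l=(1-l/n)\sum_bK_b$. By \eqref{key} the right side is at most $C(\eta+\one_{\{t\notin G\}})-\lambda$, with $C$ independent of $C_1$. It is non-positive once $C_1\ge C$.

All the currents are bounded and measurable, and the denominators in \eqref{edge} are bounded away from zero, so $H$ is bounded and measurable. If every $K_b$ vanishes, the internal $q_i$ are constant and the $q$-current on every edge is zero, which is detailed balance. Letting $\varepsilon\to0$ proves the converse for nondegenerate records.

\subsection{Degenerate Records and Consequences}\label{conseq}

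For a degenerate record take $v=0$ and $G=[0,\tau]$. Change $p_b$ so that its ratio becomes $\tilde r_b=r_b+3h\sgn g_b$, and use the new populations in defining $J_b^\pm$, $K_b^\pm$, $\psi$ and the edges. This changes the excess currents by $O(h)$. Now $\theta'=\theta+hz$. If $g_b>0$, then $\theta'<r_b$ implies $\theta<\tilde r_b-h$. If $g_b<0$, then $\theta<\tilde r_b+h$ implies $\theta'<r_b$. So \eqref{jump} holds with $\tilde r_b$ on its right side, and \eqref{key} follows as before. The rest of the construction is unchanged, and this completes the proof of the converse.

Suppose now that the record and $E_0$ come from a process, and apply the converse with $F=U$. Use \eqref{identity} for the constructed processes, on an interval containing $[\alpha/4,2\beta]$ in its interior. Since $A_t=U_t$ outside $R$, their entropy changes $I_f(t)-I_f(0)$ converge to the right side of \eqref{flaw}, for every $f$ and every $t$. Therefore \emph{no bound that holds for all open Markov processes and depends continuously on the initial profile can improve on \eqref{main} or \eqref{flaw} at any nondegenerate record}. The same is true of \eqref{flaw} at degenerate records, for bounds that also depend continuously on the boundary populations.

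We can also say which records occur. Suppose a record is produced by processes whose initial profiles $E_0'$ converge locally uniformly to $E_0$. If $|E'_0-E_0|\le\varepsilon$ on $R$, then $E'_t-\varepsilon$ satisfies \eqref{sub}, so $U_t\ge(P'_t-\theta Q'_t)_+-\varepsilon$. The totals converge, since $P'_0=E'_0(0)$ and $Q'_0=E'_0(-1)-E'_0(0)$. In the limit,
\begin{equation}\label{real}
U_t(\theta)\ge(P_t-\theta Q_t)_+\qquad\text{for all }t\in[0,\tau],\ \theta\in R.
\end{equation}
Conversely, \eqref{real} and \eqref{inc} make $U$ admissible. Thus \emph{a nondegenerate record can be produced from initial profiles arbitrarily close to $E_0$ if and only if \eqref{real} holds}.

\subsection{Constant Hamiltonians}

The rates in \cite{P1} do not depend on time. Inequality \eqref{flaw} uses the record only through its flux, and among such bounds it is optimal for constant Hamiltonians as well.

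Take a nondegenerate record with $C^1$ boundary populations, and one of the processes constructed above. Approximate $H$ in $L^1[0,\tau]$ by a smooth Hamiltonian $H'$ with positive off-diagonal entries, keeping the boundary and initial populations. By Gr\"onwall's inequality the new internal populations, which we again call $p,q$, are uniformly close to the old ones. The currents are then close in $L^1$, so the new flux $\varphi'$ makes $\int_0^\tau\sup_R|\varphi'_t-\varphi_t|\,dt$ as small as we like.

Choose a constant $\kappa>\max_{j,t}|H'_{jj}(t)|$. For each pair $i,j\in V$ add a boundary state $e_{ij}$ with the positive $C^1$ populations $(H'_{ij}+\kappa\delta_{ij})(p_j,q_j)$. Replace all transitions by $e_{ij}\to i$ at rate $1$ and $j\to e_{jj}$ at rate $\kappa$. The new Hamiltonian is constant. The net $p$-current into $i\in V$ is
\[ \sum_j(H'_{ij}+\kappa\delta_{ij})p_j-\kappa p_i=(H'p)_i, \]
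and similarly for $q$, so the old states behave as they did under $H'$. The state $e_{ij}$ has ratio $r_j$ and currents $H'_{ij}(p_j,q_j)$. The added states therefore contribute
\[ \sum_{i,j}H'_{ij}(p_j-\theta q_j)_+=0 \]
to the flux. So processes with constant Hamiltonians approximate the given flux and any admissible history simultaneously. No bound on $I_f(t)$ that depends continuously on $E_0$ and $\varphi$ can improve on \eqref{flaw} for this class.

\section{Thermodynamic Interpretation}

Let $q$ be a fixed Gibbs distribution at temperature $T$, in detailed balance for $H(t)$. The energy levels are then fixed, while the barriers between states may vary. In this case $K_b=0$, and $\mu_b=T\ln r_b$ is the chemical potential at $b$, measured from equilibrium. With $\chi(r)=r\ln r-r+1$, the excess free energy of the interior and the chemical work done on it are
\[ \mathcal F(t)=TI_\chi(t),\qquad\mathcal W(t)=\int_0^t\sum_b\mu_bJ_b\,ds. \]
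Inequality \eqref{flaw} reads
\[ \mathcal F(t)-\mathcal F(0)\le\mathcal W(t)-T\Delta(t). \]
The entropy produced is $(\mathcal W(t)-\mathcal F(t)+\mathcal F(0))/T$. Since our construction preserves detailed balance, $\Delta(t)$ is the least entropy production compatible with the measurements, in the limiting sense of Section 4.

As an example, take one boundary state and an interior initially in equilibrium, so that $E_0(\theta)=Q(1-\theta)_+$. We charge the system with an amount $M=m(a-1)$ of population at a constant ratio $a>1$, where $0<m\le Q$. We then withdraw an amount $M'$ at a constant ratio $c\in(1,a)$. The current is constant in each stage. By \eqref{step}, the envelope after charging is
\[ \conv\big(Q(1-\theta)_++M\one_{\{\theta<a\}}\big)=(Q-m)(1-\theta)_++m(a-\theta)_+. \]
The second stage subtracts $M'\one_{\{\theta<c\}}$ before the next hull is taken. The result stays above $(P_t-\theta Q)_+$ throughout the stage exactly when $M'\le m(a-c)$. By \eqref{real}, the fraction of the work that can be recovered therefore obeys the sharp bound
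\begin{equation}\label{eff}
\frac{M'\ln c}{M\ln a}\le\frac{(a-c)\ln c}{(a-1)\ln a}.
\end{equation}
This holds for every network and every way of varying its barriers. As $a\to1$, the maximum of the right side over $c$ tends to $1/4$.

The uncorrected inequalities $I_f(t)-I_f(0)\le\int_0^t\Phi_f\,ds$ miss this restriction, even when used for all convex $f$ and all $t$. By \eqref{identity} they say only that $E_t\le A_t$. If a net amount $y(a-1)$ has entered by time $t$, with $0\le y\le m$, the largest profile they allow is
\[ \conv A_t=(Q-y)(1-\theta)_++y(a-\theta)_+. \]
So they permit $M'=M$, and hence efficiencies arbitrarily close to $1$.

Finally take $M'=m(a-c)$. By \eqref{step} the final envelope is $(Q-m)(1-\theta)_++m(c-\theta)_+$. The resulting upper bounds on the final value of $\mathcal F/T$ are as follows.
\[
\begin{array}{l|l|c}
\text{Law}&\text{Bound}&\text{Order as }c\to1\\ \hline
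\text{Pollard's inequality \eqref{pollard}}&m\,[(a-1)\ln a-(a-c)\ln c]&1\\[2pt]
\text{All uncorrected $f$-inequalities}&m\,(c-1)\,\chi(a)/(a-1)&c-1\\[2pt]
\text{Inequality \eqref{flaw}}&m\,\chi(c)&(c-1)^2
\end{array}
\]
The last bound is optimal, and it is smaller than either of the others by an arbitrarily large factor.

\section{Conclusion}

The profile of an open Markov process is convex at every instant, while the accumulated flux through its boundary need not be. Whatever has to be discarded to restore convexity is dissipated, and later flows cannot bring it back. Adding up these losses gave a correction to Pollard's Second Law that is computed without knowing the rates. A chain of states with time-dependent rates loses arbitrarily little beyond this, so the corrected law is optimal and \eqref{real} characterizes the possible records.

Any further improvement must use more information about the process. For instance, our construction needs many states and fast transitions, and for constant Hamiltonians it needs additional boundary states. We have not determined the best bound when the number of states is limited, or when the Hamiltonian is constant and the set of boundary states is prescribed.

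\end{document}
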